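# Joint Receiver and Transmitter Optimization in Multi-Cell Networks: Global Convergence to Interference Alignment

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper studies the joint choice of transmit signatures and linear receivers in multi-cell networks that may have more users than signal dimensions. The standard approach minimizes the total interference leakage by alternating receiver and transmitter updates. The problem is nonconvex, and NP-hard in the worst case. We prove that, whenever interference alignment is feasible and for almost all complex channel matrices, the leakage has no spurious local minima: every critical point with positive leakage is a strict saddle. The numbers of users, antennas and streams, and the connectivity, are arbitrary. As a consequence, a distributed MMSE-type iteration converges to perfect alignment from almost every starting point. In fully loaded symmetric networks, the original iteration of Gomadam, Cadambe and Jafar also drives the leakage to zero. Finally, for single-stream networks with Rayleigh fading, we give a polynomial-time alignment algorithm for up to $K=2N-1$ users in $N$ dimensions, which is the feasibility limit.

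## I. Introduction

The joint adaptation of spreading codes and linear receivers is well understood in a single cell. Each user may repeatedly replace its code by its normalized minimum mean square error (MMSE) filter [1], and a slightly perturbed version of this iteration reaches the global optimum [2]. Buzzi and Poor [3] used such iterations in a game for energy efficiency. For multi-cell networks they obtained an interference-free operating point when the number of users $K$ is at most the dimension $N$. They left open whether the iterations can stop at local minima, and what happens when $K>N$.

Interference alignment [4] has since shown that, over matrix channels, $K>N$ need not entail any interference. The question of when aligned solutions exist is now largely settled [5]–[8]. The question of how to find them is not. Closed forms are known in special cases, such as $K=3$ [4] and $K=N+1$ [9]. The standard general method is the distributed iteration of Gomadam, Cadambe and Jafar [10] (see also [11]). It decreases the interference leakage at every step but, as its authors note, it comes with no guarantee of reaching the global minimum. It is nevertheless widely used, also as a numerical test of feasibility [5]. For arbitrary channel matrices the problem is NP-hard [12], [13]. Continuation methods have been proposed [14], without a complexity bound. To our knowledge, neither global convergence nor polynomial complexity has been established outside special cases.

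Our results rest on two tools. The first is Bott's observation, in his proof of the Lefschetz theorem [15], that curvature forces negative directions on the squared norm of a holomorphic section. In our problem the curvature is degenerate, and the main new step is a dimension count showing that feasibility removes the degeneracy. The second tool is the average-case analysis of homotopy methods, due to Shub and Smale [16] and to Beltrán and Pardo [17].

### A. Summary of the results

- For every feasible configuration and almost every channel, all local minima of the leakage are perfectly aligned, and all other critical points are strict saddles.
- Under the same assumptions, a distributed MMSE-type iteration converges to perfect alignment from almost every starting point, at an eventually geometric rate.
- In fully loaded symmetric networks, the unmodified iteration of [10] drives the leakage to zero from almost every starting point.
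- With Rayleigh fading and one stream per user, alignment can be computed in polynomial time, with high probability, for all $K\le 2N-1$.

These results concern unstructured complex channel matrices. They do not cover the flat-fading model of [3], in which each link is a multiple of the identity.

### B. Outline of the paper

Section II describes the model and the iterations, and Section III collects preliminary facts. Section IV contains the main result, on the critical points of the leakage. Section V proves global convergence, and Section VI gives the polynomial-time algorithm. Section VII returns to energy efficiency, and Section VIII concludes.

## II. System model and problem statement

Terminal $j$ has $M_j$ signal dimensions and sends $d_j$ streams along an orthonormal basis of a subspace $V_j\subset\mathbb C^{M_j}$. Access point $i$ observes $N_i$ dimensions and projects them on a subspace $U_i\subset\mathbb C^{N_i}$. The dimension $e_i$ of $U_i$ is the total number of streams assigned to that access point. Let $\mathcal L$ be the set of pairs $(i,j)$ such that terminal $j$ causes out-of-cell interference at access point $i$. Let $H_{ij}\in\mathbb C^{N_i\times M_j}$ be the corresponding channel matrix, transmit amplitude included.

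Write $P_i$ and $Q_j$ for the orthogonal projectors on $U_i$ and $V_j$. The collection $x=(U_i,V_j)$ ranges over a product $X$ of Grassmann manifolds, of complex dimension $n$. The collection $H=(H_{ij})$ ranges over a complex vector space $\mathcal H$ of dimension $m$. Matrix norms and inner products are Frobenius unless otherwise stated, $(\cdot)^*$ is the conjugate transpose, and sums over pairs $(i,j)$ run over $\mathcal L$. The *leakage* is

$$f(x)=\sum_{i,j}\|P_iH_{ij}Q_j\|^2. \tag{1}$$

A point is *aligned* if $f(x)=0$. The configuration, meaning the dimensions and the set $\mathcal L$, is *feasible* if aligned points exist for a set of channels of positive Lebesgue measure. Statements about almost every $H$ apply to any fading law with a density.

The *symmetric network* has $K$ transmitter–receiver pairs, with $M_j=N_i=N$, $d_j=e_i=d$, and $\mathcal L=\{(i,j):i\ne j\}$. For $K\ge3$ it is feasible if and only if $2N\ge d(K+1)$ [7]. We call it *fully loaded* when equality holds.

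### A. The distributed iterations

The interference covariances in the network and in its reciprocal are

$$C_i=\sum_jH_{ij}Q_jH_{ij}^*,\qquad \tilde C_j=\sum_iH_{ij}^*P_iH_{ij}.$$

Each can be measured at the node concerned [10], and $f=\sum_i\operatorname{tr}(C_iP_i)=\sum_j\operatorname{tr}(\tilde C_jQ_j)$.

Fix any $\nu>0$ and any integer $L\ge1$. One sweep of the *MMSE-type iteration* is

$$U_i\leftarrow(\nu I+C_i)^{-L}U_i\ \ \forall i,\qquad\text{then}\qquad V_j\leftarrow(\nu I+\tilde C_j)^{-L}V_j\ \ \forall j. \tag{2}$$

For $L=1$ this is the kind of update used in [1], [3]. The *eigenvector iteration* of [10] instead minimizes $f$ exactly in each half-step. It takes for $U_i$ the span of eigenvectors of $C_i$ with the $e_i$ smallest eigenvalues, and then does the same for $V_j$ with $\tilde C_j$. Update (2) amounts to computing these eigenvectors by $L$ steps of inverse iteration.

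## III. Preliminary results and concepts

We use three standard facts about semialgebraic sets [18].

- A subset of a manifold with empty interior has smaller dimension and measure zero.
- The dimension of a set is at most that of its image plus the largest dimension of a fiber.
- A map from a set of real dimension at most $2m$ to $\mathcal H$ has finite fibers over almost every $H$.

### A. Derivatives of the leakage

Define $\Pi_xH=(P_iH_{ij}Q_j)$. This is the orthogonal projection on a subspace $E_x\subset\mathcal H$ of dimension $r=\sum_{i,j}e_id_j$. We call $R=\Pi_xH$ the *residual*, so that $f(x)=\|R\|^2$.

A tangent vector to $X$ is a collection $\xi=(\alpha_i,\beta_j)$ with $\alpha_i=P_i\alpha_i(I-P_i)$ and $\beta_j=(I-Q_j)\beta_jQ_j$. It generates the curve $x(t)$ with subspaces $(I+t\alpha_i^*)U_i$ and $(I+t\beta_j)V_j$. Define the complex-linear map

$$J\xi=J_{x,H}\,\xi=(\alpha_iH_{ij}Q_j+P_iH_{ij}\beta_j)\in E_x .$$

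Note that $J_{x,H}=J_{x,H-R}$. The $(i,j)$ term of $f(x(t))$ is the squared norm of

$$(I+t^2\alpha_i\alpha_i^*)^{-1/2}(P_i+t\alpha_i)H_{ij}(Q_j+t\beta_j)(I+t^2\beta_j^*\beta_j)^{-1/2}.$$

Expanding gives $f(x(t))=\|R\|^2+2t\operatorname{Re}\langle R,J\xi\rangle+t^2q(\xi)+O(t^3)$, where

$$q(\xi)=\|J\xi\|^2+\sum_{i,j}\Big[2\operatorname{Re}\operatorname{tr}(R_{ij}^*\alpha_iH_{ij}\beta_j)-\|\alpha_i^*R_{ij}\|^2-\|R_{ij}\beta_j^*\|^2\Big]. \tag{3}$$

Thus $x$ is critical if and only if $R$ is orthogonal to the range of $J$. A critical point is a *strict saddle* if $q(\xi)<0$ for some $\xi$.

### B. Feasibility

The set $\mathcal V=\{(x,G):\Pi_xG=0\}$ is a vector bundle over $X$. It is a connected real-analytic manifold of real dimension $2(n+m-r)$. Let $\mathcal D\subset\mathcal V$ be the set where $J_{x,G}$ is not onto $E_x$. The next lemma is essentially known [7], [8].

**Lemma 1:** *For almost every $H$, the map $J$ is onto at every aligned point. If the configuration is feasible, then $\dim_{\mathbb R}\mathcal D<2(n+m-r)$.*

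**Proof:** The tangent space of $\mathcal V$ consists of the pairs $(\xi,\dot G)$ with $\Pi_x\dot G+J\xi=0$. Hence $\mathcal D$ is the critical set of the projection $\mathcal V\to\mathcal H$, and its image is null by Sard's theorem. Feasibility then gives $\mathcal D\ne\mathcal V$. Being the zero set of the analytic function $\det(JJ^*)$, the set $\mathcal D$ has empty interior. ∎

### C. Escape from strict saddles

The following is a version of the stable manifold argument of [19] that does not require invertibility.

**Lemma 2:** *Let $x_0$ be a fixed point of a map $\Phi$ that is smooth near $x_0$, and let $D$ be the derivative of $\Phi$ at $x_0$.*

*(a) Suppose that $x_0$ is a strict saddle and that, near $x_0$ and for some $c>0$,*

$$f(x)-f(\Phi(x))\ge c\|\nabla f(x)\|^2. \tag{4}$$

*Then $D$ has spectral radius greater than one.*

*(b) If $D$ has spectral radius greater than one, there is a ball around $x_0$ such that the points whose orbits stay in it form a null set.*

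**Proof:** (a) Write $q(\xi)=\langle A\xi,\xi\rangle$ with $A$ real symmetric. Expanding (4) to second order gives $q(D\xi)\le q(\xi)-c'\|A\xi\|^2$ with $c'>0$. If $q(\xi)<0$, then $\|A\xi\|^2\ge\lambda|q(\xi)|$, where $\lambda$ is the least modulus of a negative eigenvalue of $A$. Therefore $|q(D^k\xi)|\ge(1+c'\lambda)^k|q(\xi)|$ for all $k$.

(b) Split the tangent space into $D$-invariant subspaces $T^u$ and $T^s$, belonging to the eigenvalues of modulus above one and at most one. Choose norms in which $D$ expands $T^u$ by at least $\lambda_1$ and $T^s$ by at most $\lambda_2$, with $1<\lambda_2<\lambda_1$. Use the maximum of the two norms on the sum. On a small closed ball, $\Phi-D$ has Lipschitz constant below $(\lambda_1-\lambda_2)/2$.

Suppose the difference $\Delta$ of two points of the ball satisfies $\|\Delta^u\|\ge\|\Delta^s\|$. Then so does the difference of their images, and $\|\Delta^u\|$ grows by a factor of at least $\lambda_2$. Each translate of $T^u$ thus contains at most one point whose orbit stays in the ball, and Fubini's theorem applies. ∎

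## IV. The critical points of the leakage

**Proposition 1:** *Let the configuration be feasible. For almost every $H$, every critical point of $f$ with $f(x)>0$ is a strict saddle. In particular, every local minimum is aligned.*

**Proof:** For $R\in\mathcal H$ define the *active subspaces*

$$A_i=\sum_j\operatorname{range}R_{ij},\qquad B_j=\sum_i\operatorname{range}R_{ij}^*.$$

We have $R\in E_x$ exactly when $x$ lies in

$$\mathcal F_R=\{x:\ U_i\supset A_i,\ V_j\supset B_j\ \ \forall i,j\}.$$

This is again a product of Grassmann manifolds. Its tangent space $T$ at $x$ consists of the vectors $\xi$ with $\alpha_i^*A_i=0$ and $\beta_jB_j=0$ for all $i,j$.

*Step 1: a sufficient condition for a strict saddle.* Multiplying $\xi$ by $\sqrt{-1}$ changes the sign of the trace term in (3) and preserves the other terms. If $J\xi=0$, then

$$q(\xi)+q(\sqrt{-1}\,\xi)=-2\sum_{i,j}\big[\|\alpha_i^*R_{ij}\|^2+\|R_{ij}\beta_j^*\|^2\big],$$

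which is negative unless $\xi\in T$. It therefore suffices to show that $\ker J\not\subset T$.

*Step 2: the manifold of critical points.* Put $G=H-R$. Since

$$\langle R,J\xi\rangle=\sum_{i,j}\big[\operatorname{tr}(\alpha_iG_{ij}R_{ij}^*)+\operatorname{tr}(R_{ij}^*G_{ij}\beta_j)\big]$$

and $\Pi_xG=0$, the point $x$ is critical if and only if

$$\sum_jG_{ij}R_{ij}^*=0\ \ \forall i,\qquad \sum_iR_{ij}^*G_{ij}=0\ \ \forall j. \tag{5}$$

Fix the *type* $a_i=\dim A_i\le e_i$, $b_j=\dim B_j\le d_j$, not identically zero. There are finitely many types. The residuals of this type form an open subset $\mathcal R$ of a vector bundle over the choices of $(A_i,B_j)$. We may assume it nonempty. Its complex dimension is

$$\rho=\sum_{i,j}a_ib_j+\sum_ia_i(N_i-a_i)+\sum_jb_j(M_j-b_j).$$

For $R\in\mathcal R$, let $W_R$ be the space of those $G\in\mathcal H$ that satisfy (5) and whose blocks from $B_j$ to $A_i$ all vanish. Given the latter requirement, the $i$th equation in the first family of (5) involves only the blocks from $B_j$ to $A_i^\perp$. It imposes $a_i(N_i-a_i)$ independent conditions, because the matrix obtained by stacking the $R_{ij}^*$ has rank $a_i$. The second family is symmetric and involves different blocks. Hence $\dim W_R=m-\rho$.

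For $x\in\mathcal F_R$, the projection $\Pi_x$ preserves the conditions defining $W_R$, so $\Pi_xW_R=W_R\cap E_x$. The same count, made inside $E_x$, shows that this space has dimension

$$\kappa=r-\sum_{i,j}a_ib_j-\sum_ia_i(e_i-a_i)-\sum_jb_j(d_j-b_j).$$

Set

$$\delta=\dim\mathcal F_R-\kappa=\sum_i(e_i-a_i)(N_i-e_i)+\sum_j(d_j-b_j)(M_j-d_j)-\kappa. \tag{6}$$

The critical points of the given type, for all channels $H=R+G$, are parametrized by

$$\mathcal C=\{(R,x,G):\ R\in\mathcal R,\ x\in\mathcal F_R,\ G\in W_R,\ \Pi_xG=0\}.$$

This is a vector bundle over the pairs $(R,x)$, with fibers of complex dimension $m-\rho-\kappa$. It is therefore a manifold with

$$\dim_{\mathbb R}\mathcal C=2(m+\delta). \tag{7}$$

*Step 3: for almost every $H$, every point of $\mathcal C$ with $R+G=H$ has $\dim(\ker J\cap T)=\delta$.* Fix $R$. Each $G\in W_R$ defines a section $x\mapsto\Pi_xG$ of the bundle over $\mathcal F_R$ with fibers $W_R\cap E_x$. For each $x$, the map from $G$ to this fiber is onto. By the parametric transversality theorem, the section is transverse to zero for almost every $G\in W_R$. Its derivative at a zero is the restriction of $J$ to $T$. That restriction then has rank $\kappa$, and its kernel has dimension $\delta$.

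The pairs $(R,G)$ with $G\in W_R$ form a manifold of real dimension $2m$. The exceptional pairs form a semialgebraic subset, which is null by Fubini's theorem. Their image under the smooth map $(R,G)\mapsto R+G$ is null in $\mathcal H$.

*Step 4: every point of $\mathcal C$ has $\dim\ker J>\delta$.* The subset $\mathcal C^\circ$ on which $\dim\ker J\le\delta$ is open in $\mathcal C$. Suppose it is nonempty, so that it has real dimension $2(m+\delta)$. Consider the map $(R,x,G)\mapsto(x,G)$ on $\mathcal C^\circ$.

The nonzero vector $R\in E_x$ is orthogonal to the range of $J_{x,G}$, so the image of this map lies in $\mathcal D$. For the same reason, each fiber lies in a complex vector space of dimension

$$r-\operatorname{rank}J=r-n+\dim\ker J\le r-n+\delta .$$

Lemma 1 now gives

$$2(m+\delta)\le\dim_{\mathbb R}\mathcal D+2(r-n+\delta)<2(m+\delta),$$

a contradiction.

By Steps 3 and 4, $\ker J$ is strictly larger than $\ker J\cap T$. Step 1 completes the proof. ∎

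The use of complex channels is essential. For $K=3$, $N=2$, $d=1$ and real channels, alignment requires a real eigenvector of a matrix formed from the six cross links [4]. Such an eigenvector exists on one open set of channels and fails to exist on another.

## V. Global convergence of the distributed iterations

In this section $c$ and $c'$ denote positive constants that may depend on $H$, $\nu$ and $L$.

### A. The MMSE-type iteration

**Proposition 2:** *Let the configuration be feasible, and fix $\nu>0$ and $L\ge1$. For almost every $H$ and almost every starting point, iteration (2) converges to an aligned point. The leakage eventually decreases at a geometric rate.*

**Proof:** Let $\Phi$ denote one sweep. Each half-step applies to one group of subspaces invertible matrices that depend smoothly on the other group. Hence $\Phi$ is a diffeomorphism of $X$.

Consider one receiver, with $C=C_i$ held fixed, and put $\Gamma=L\log(\nu I+C)$. Let $P(s)$ be the projector on $e^{-s\Gamma}U_i$, so that $s=1$ gives the update. Then $\dot P=-[P,[P,\Gamma]]$. In a common eigenbasis of $C$ and $\Gamma$, with eigenvalues $\lambda_k$ and $\gamma_k$,

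$$\frac{d}{ds}\operatorname{tr}(CP)=-\sum_{k,l}(\lambda_k-\lambda_l)(\gamma_k-\gamma_l)|P_{kl}|^2\le-c\|[C,P]\|^2,$$

$$\|\dot P\|=\|[\Gamma,P]\|\le c'\|[C,P]\|.$$

Here we used that the slope of $L\log(\nu+\lambda)$ lies between two positive constants on the bounded range of possible eigenvalues. By the second bound and Gronwall's inequality, $\|[C,P(s)]\|$ changes by at most a constant factor on $[0,1]$. Up to normalization, $\|[C,P]\|$ is the norm of the gradient of $f$ with respect to $U_i$.

Let $x'$ be the point reached after the receiver half-step. Put $g_1=\|\nabla_Uf(x)\|$ and $g_2=\|\nabla_Vf(x')\|$. The two half-steps decrease $f$ by at least $cg_1^2$ and $cg_2^2$. They move the point by at most $c'g_1$ and $c'g_2$. Since $\nabla f$ is Lipschitz, $g_1+g_2$ is comparable to $\|\nabla f(x)\|$. Thus (4) holds on all of $X$, and

$$\operatorname{dist}(x,\Phi(x))\le c'\|\nabla f(x)\|. \tag{8}$$

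Convergence follows as in [20]. Let $x_t$ be the iterates, and let $f(x_t)\downarrow f_*$. The Łojasiewicz inequality on the compact analytic manifold $X$ gives $\theta\in(0,1)$ such that $\|\nabla f\|\ge c|f-f_*|^\theta$ whenever $|f-f_*|$ is small. With (4) and (8), this yields for large $t$

$$(f(x_t)-f_*)^{1-\theta}-(f(x_{t+1})-f_*)^{1-\theta}\ge c\operatorname{dist}(x_t,x_{t+1}).$$

The orbit has finite length, so it converges. Its limit is critical by (4).

If $f_*>0$, the limit is a strict saddle by Proposition 1. Every strict saddle is a fixed point by (8), so Lemma 2 provides a ball around it. The interiors of countably many of these balls cover all strict saddles. An orbit converging to a strict saddle eventually stays in one of them. Its starting point therefore lies in a countable union of preimages of null sets under powers of $\Phi$, which is a null set.

Finally, $J$ is onto at an aligned limit, by Lemma 1. Near that limit $\|\nabla f\|^2\ge c\|J^*R\|^2\ge c'f$, and (4) gives the geometric rate. ∎

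In an infeasible configuration, the minimum of $f$ is positive for almost every $H$. With probability one, a single run of (2) on a random channel therefore has limiting leakage zero if and only if the configuration is feasible.

### B. The eigenvector iteration

**Proposition 3:** *Consider a fully loaded symmetric network with $K\ge3$. For almost every $H$ and almost every initial choice of the subspaces $V_j$, the leakage along the eigenvector iteration tends to zero.*

**Proof:** Write $\Psi:V\mapsto U$ and $\tilde\Psi:U\mapsto V$ for the two half-steps. Each is smooth wherever the $d$th and $(d+1)$th smallest eigenvalues of the relevant covariances differ. We then say that there is a *gap*.

*Step 1: the nonaligned critical points are finite in number.* Here $n=r$ and $N-2d=d(K-3)/2$. From (6) and $a_ib_j\le(a_i^2+b_j^2)/2$,

$$\begin{aligned}\delta&=\sum_{i\ne j}a_ib_j-\sum_ia_i(N-2d+a_i)-\sum_jb_j(N-2d+b_j)\\&\le\frac{K-3}{2}\Big[\sum_ia_i(a_i-d)+\sum_jb_j(b_j-d)\Big]\le0.\end{aligned}$$

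The link graph is connected, so $\delta=0$ forces all $a_i$ and $b_j$ to be equal, and hence positive. By (7), for almost every $H$ there are finitely many nonaligned critical points, and all of them have $\delta=0$.

*Step 2: gaps at these points.* At a critical point, (5) gives

$$C_i=\sum_jR_{ij}R_{ij}^*+\sum_jG_{ij}Q_jG_{ij}^*.$$

The first sum is supported on $U_i$, and its largest eigenvalue $\lambda$ is positive. The second is supported on $U_i^\perp$. If $U_i$ minimizes $\operatorname{tr}(C_iP_i)$ and there is no gap, then

$$\det\Big(\lambda I-\sum_jG_{ij}Q_jG_{ij}^*\Big)=0.$$

For fixed $(R,x)$, this determinant is a real polynomial in $G$ that does not vanish at $G=0$. The equation thus defines a subset of $\mathcal C$ of real dimension less than $2m$, which almost every $H$ avoids. The same holds at the transmitters.

*Step 3: preimages of null sets are null.* Fix $V$ and choose coordinates in which $H_{ij}=[h_{ij},H'_{ij}]$, with $h_{ij}\in\mathbb C^{N\times d}$ acting on $V_j$. Then $C_i=h_ih_i^*$, where $h_i=[h_{ij}]_{j\ne i}$ has $(K-1)d\ge N$ columns.

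If $h_i$ is standard Gaussian, then $C_i$ has distinct positive eigenvalues almost surely, and the right singular vectors of $h_i$ are Haar distributed. Hence, for almost every $h_i$, there is a gap and the $d\times d$ matrix $h_{i,i+1}^*\hat U_i$ is invertible. Here $\hat U_i$ is an orthonormal basis of the updated subspace, and indices are taken modulo $K$.

A displacement $\beta_j\in\mathbb C^{(N-d)\times d}$ of the transmit subspaces changes $C_i$ by

$$\dot C_i=\sum_j\big(H'_{ij}\beta_jh_{ij}^*+h_{ij}\beta_j^*H_{ij}'^{\,*}\big).$$

Because of the gap, the displacement of $U_i$ is an invertible linear function of $(I-P_i)\dot C_i\hat U_i$. The Jacobian determinant of $\Psi$ is therefore a real polynomial in the matrices $H'_{ij}$. Take $H'_{i,i+1}$ to be an isometry onto $U_i^\perp$, and the other $H'_{ij}$ to be zero. Then

$$(I-P_i)\dot C_i\hat U_i=H'_{i,i+1}\beta_{i+1}h_{i,i+1}^*\hat U_i,$$

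so the polynomial is not identically zero.

By Fubini's theorem, for almost every $H$ the map $\Psi$ is a local diffeomorphism almost everywhere. The same holds for $\tilde\Psi$. Both maps thus pull null sets back to null sets. In particular, almost every orbit never meets a tie between eigenvalues.

*Step 4: conclusion.* Suppose that $f(x_t)\downarrow f_*>0$, where $x_t=(U^t,V^t)$. Exact minimization gives $f(U,V^t)\ge f_*$ and $f(U^t,V)\ge f_*$ for all $U$, $V$ and $t\ge1$. Every limit point $x_*$ therefore minimizes $f$ in each group of variables separately. It is one of the finitely many points of Step 1. By Step 2, the sweep $\Phi$ is smooth near $x_*$ and fixes it. Finiteness and continuity then force the orbit to converge.

Near $x_*$, the exact half-steps decrease $f$ at least as much as those of (2), that is, by $cg_1^2$ and $cg_2^2$. Because of the gap, the first also decreases $f$ by at least $c\operatorname{dist}(x,x')^2$. Since $\|\nabla f(x)\|\le g_1+g_2+c'\operatorname{dist}(x,x')$, inequality (4) holds near $x_*$.

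By Proposition 1 and Lemma 2(a), the derivative of $\Phi$ at $x_*$ has spectral radius greater than one. Since $\Phi(U,V)$ does not depend on $U$, the same is true of $\tilde\Psi\circ\Psi$. Lemma 2(b), applied to this map, and Step 3 show that only a null set of starting points converges to $x_*$. ∎

## VI. Alignment in polynomial time

The preceding results do not bound the time spent near saddles. We now give a centralized algorithm with such a bound. Arithmetic operations, square roots, comparisons, coin tosses and Gaussian draws have unit cost.

**Proposition 4:** *Consider the symmetric network with $d=1$, $N\ge2$ and $K\le2N-1$, whose channel entries are independent $\mathcal{CN}(0,1)$ variables. There is a randomized algorithm that, given $\varepsilon,\eta\in(0,1)$, with probability at least $1-\eta$ returns a point with $f\le\varepsilon$ in time polynomial in $N$, $1/\eta$ and $\log(1/\varepsilon)$.*

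Known path losses may be divided out beforehand, since rescaling a link does not change the aligned points.

**Proof:** By adding fictitious users, assume $K=2N-1$. Then $n=r=K(K-1)$, and the links form a $(2N-2)$-regular bipartite graph on $2K$ nodes. Let $\bar u_i$ and $v_j$ be unit vectors spanning $U_i$ and $V_j$. Draw independent standard complex Gaussian vectors $y_{ij},z_{ij}\in\mathbb C^N$, and put

$$H_{ij}(t)=(1-t)\,y_{ij}z_{ij}^T+tH_{ij},\qquad S_t(x)=\big(u_i^TH_{ij}(t)v_j\big).$$

Thus $f=\|S_1\|^2$. In this proof, $J$ is the $r\times r$ derivative of $S_t$ in the directions orthogonal to the unit vectors. A zero is *simple* if $J$ is invertible.

*Step 1: the starting point.* We use the product start system of [21]. Call an orientation of the links *balanced* if every node has $N-1$ incoming links, and let $Z$ be the number of such orientations. (This is the number of aligned points; see [22].)

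Given a balanced orientation, impose $u_i^Ty_{ij}=0$ on the links pointing to receiver $i$, and $z_{ij}^Tv_j=0$ on those pointing to transmitter $j$. Almost surely, these linear equations give $Z$ distinct zeros of $S_0$. Each has a block-diagonal, invertible Jacobian.

Let $\Xi$ be the $r\times r$ zero-one matrix with one row for each link and $N-1$ columns for each node, with ones marking incidence. Each balanced orientation corresponds to $((N-1)!)^{2K}$ perfect matchings of $\Xi$, so

$$\operatorname{per}\Xi=Z\,((N-1)!)^{2K}.$$

Perfect matchings of a bipartite graph can be sampled, within total variation distance $\eta/3$ of uniform, in time polynomial in its size and $\log(1/\eta)$ [23]. The algorithm samples a balanced orientation in this way. It then follows the corresponding zero from $t=0$ to $t=1$.

*Step 2: average conditioning.* Fix $t\in(0,1]$. Let $x_0$ be the point at which every unit vector is the first coordinate vector. Let $p_t$ be the density at zero of one entry of $H_{ij}(t)$. Apply the Kac–Rice formula [24] conditionally on the vectors $y_{ij},z_{ij}$, then average and use unitary invariance. This gives

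$$\mathbb E\sum_{\text{simple zeros}}\|J^{-1}\|^2=\operatorname{vol}(X)\,p_t^{\,r}\;\mathbb E\big[\,|\det J|^2\|J^{-1}\|^2\ \big|\ S_t(x_0)=0\big], \tag{9}$$

where $\operatorname{vol}(X)=\pi^r/((N-1)!)^{2K}$.

Under this conditioning the rows of $J$ remain independent. Drop the link indices. The nonzero entries of a row are

$$(1-t)z_1y_k+tH_{k1}\quad\text{and}\quad(1-t)y_1z_k+tH_{1k},\qquad 2\le k\le N.$$

The conditioning involves only $y_1,z_1,H_{11}$. These entries are therefore centered and uncorrelated, and by symmetry they have a common second moment $\tau_t$. Given $z_1$, the variable $(1-t)y_1z_1+tH_{11}$ is Gaussian with variance $\omega_t=(1-t)^2|z_1|^2+t^2$. It follows that

$$p_t=\mathbb E\frac1{\pi\omega_t},\qquad p_t\tau_t=\mathbb E\frac{\omega_t}{\pi\omega_t}=\frac1\pi,\qquad \int_0^1\frac{dt}{\tau_t}=\mathbb E\frac{\pi}{2|z_1|}=\frac{\pi^{3/2}}2. \tag{10}$$

By Cramer's rule, $|\det J|^2\|J^{-1}\|^2$ is the sum of the squared moduli of the minors of order $r-1$. The conditional second moment of each minor is $\tau_t^{r-1}$ times the permanent of the corresponding submatrix of $\Xi$.

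Let $Z_{l,w}$ count the orientations of all links except $l$ that have in-degree $N-2$ at node $w$ and $N-1$ elsewhere. Deleting row $l$ and one of the $N-1$ columns of node $w$ leaves the permanent $Z_{l,w}((N-1)!)^{2K}/(N-1)$. By (9) and (10), the left side of (9) is at most $\tau_t^{-1}\sum_{l,w}Z_{l,w}$. Appendix A shows that $Z_{l,w}\le2Z$. There are $2Kr$ pairs $(l,w)$, so

$$\mathbb E\int_0^1\sum_{\text{simple zeros}}\|J^{-1}\|^2\,dt\le2\pi^{3/2}KrZ\le12K^3Z. \tag{11}$$

*Step 3: running time.* Continue each starting zero for as long as it remains simple, and let $\mathcal I$ be the integral of $\|J^{-1}\|^2$ along that path. Distinct starting zeros give disjoint paths. For a uniformly random orientation, (11) therefore gives $\mathbb E\,\mathcal I\le12K^3$. By Markov's inequality, $\mathcal I\le36K^3/\eta$ except with probability $\eta/3$.

Appendix B follows the path to $t=1$ in at most $1+110\Lambda^2\mathcal I$ steps, and then reaches $f\le\varepsilon$ in $O(\log(2\Lambda/\varepsilon))$ further steps. Each step costs one matrix inversion. The parameter $\Lambda$ is bounded by a polynomial in $N$ and $1/\eta$, except with probability $\eta/3$. Adding the sampling error completes the proof. ∎

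## VII. Consequences for energy efficiency

Consider the single-stream symmetric network with $K\le2N-1$ and noise variance $\nu$. Let the direct matrices $H_{kk}$ have independent $\mathcal{CN}(0,1)$ entries, independent of the cross links. The algorithms above use only the cross links. At the aligned point that they produce, the effective gain $h_k=u_k^TH_{kk}v_k$ is therefore $\mathcal{CN}(0,1)$. At transmit power $p_k$, the signal-to-interference-plus-noise ratio is $\gamma_k=p_k|h_k|^2/\nu$, whatever the other powers may be.

As in [3], let the utility of user $k$ be proportional to $g(\gamma_k)/p_k$, for an S-shaped efficiency function $g$. Let $\bar\gamma$ be the maximizer of $g(\gamma)/\gamma$. Then

$$p_k=\min\{\bar\gamma\nu/|h_k|^2,\ P_{k,\max}\}$$

is a dominant strategy, and these powers maximize all utilities simultaneously for the given signatures and receivers. The decoupling of the power control game, obtained in [3] for $K\le N$, is thus attainable over matrix channels up to $K=2N-1$. The signatures are chosen cooperatively here. We do not claim that they are selfish best responses, or that they maximize the direct gains.

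## VIII. Conclusion

For almost all complex channels, feasibility of interference alignment already implies that the leakage has no spurious local minima. Distributed MMSE-type updates then converge to perfect alignment in every feasible network, and exact eigenvector updates drive the leakage to zero in fully loaded symmetric networks. With one stream per user and Rayleigh fading, alignment can be computed in polynomial time up to the feasibility limit.

Three questions remain open: convergence of the exact eigenvector iteration in other configurations, polynomial time bounds for several streams or for the distributed iterations, and extensions to structured channel matrices.

## Appendix A

We prove that $Z_{l,w}\le2Z$ by a pairing argument. Bounds of this kind for Eulerian orientations appear in [25].

Orient $l$ toward a fixed endpoint $w'$. If $w'=w$, the result is balanced, and $Z_{l,w}\le Z$. Otherwise the result has in-degree $N$ at $w'$, in-degree $N-2$ at $w$, and in-degree $N-1$ elsewhere. Let $Z'\ge Z_{l,w}$ count all orientations with these degrees.

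Given such an orientation, pair incoming with outgoing links at every node. This can be done in $(N-1)!$ ways at an ordinary node. At each of $w$ and $w'$ it can be done in $N!/2$ ways, leaving two links unpaired. The pairings decompose the links into closed trails and two open trails from $w$ to $w'$.

Choose one of the two open trails and reverse it. Then pair the two leftover links at $w$, do the same at $w'$, and mark these two pairs. The outcome is a balanced orientation with a complete pairing and with one marked pair at each of $w$ and $w'$.

This operation is injective. The reversed trail is recovered by following the pairing from the marked pair at $w'$ to the marked pair at $w$. Consequently

$$2Z'\,((N-1)!)^{2K-2}(N!/2)^2\le Z\,((N-1)!)^{2K}(N-1)^2,$$

and $Z'\le2Z$.

## Appendix B

We describe the path-following procedure. Regard $x$ as the vector in $\mathbb C^{2KN}$ formed by its $2K$ unit vectors, and let $T_x$ be the product of their orthogonal complements. Put $\sigma(x,t)=1/\|J^{-1}\|$, with value zero when $J$ is singular. This is a 1-Lipschitz function, in operator norm, of the derivative of $S_t$ composed with the projector on $T_x$.

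Choose $\Lambda\ge1$ that bounds the operator norms of $DS_t$, $D^2S_t$, $\partial_tS_t$ and $\partial_tDS_t$ within distance one of such vectors $x$. Choose it also to be a Lipschitz constant for $\sigma$ in $x$ and in $t$. Since $S_t$ is quadratic in $x$ and affine in $t$, a fixed polynomial in $K$ times $1+\|H(0)\|+\|H\|$ suffices. Note that $\sigma\le\Lambda$.

Call $(x,t)$ *good* if $\sigma=\sigma(x,t)>0$ and $\|S_t(x)\|\le\sigma^2/(100\Lambda)$. The starting pair is good. Given a good pair with Jacobian $J$, set

$$h=\min\Big\{\frac{\sigma^2}{100\Lambda^2},\,1-t\Big\},\qquad\varrho=\frac{\sigma}{10\Lambda},\qquad\Theta_s(\xi)=\xi-J^{-1}S_s(x+\xi),$$

for $s\in[t,t+h]$ and $\xi\in T_x$ with $\|\xi\|\le\varrho$.

On this ball the derivative of $S_s(x+\cdot)$ differs from $J$ by at most $\Lambda(\varrho+h)\le\sigma/5$. Hence $\Theta_s$ is a $1/5$-contraction, and each application divides $\|S_s(x+\xi)\|$ by at least five. Moreover $\|S_s(x)\|\le\sigma^2/(50\Lambda)$, so $\|\Theta_s(0)\|\le\varrho/5$. There is thus a unique zero $\xi_s$ in the ball. It is continuous in $s$ and satisfies $\|\xi_s\|\le\varrho/4$.

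Normalizing the blocks of $x+\xi$ gives a point within distance $\|\xi\|$ of $x$, and does not increase $\|S_s\|$. At the normalized zeros, $\sigma(\cdot,s)$ therefore lies between $0.96\sigma$ and $1.04\sigma$. In particular, these zeros are simple.

The next point $x'$ is the normalization of $x+\Theta_{t+h}(0)$. It satisfies

$$\sigma(x',t+h)\ge0.96\sigma,\qquad\|S_{t+h}(x')\|\le\frac{0.4\,\sigma^2}{100\Lambda},$$

so $(x',t+h)$ is good. Since $\|\xi_{t+h}-\Theta_{t+h}(0)\|\le\varrho/20$, the zero at time $t+h$ has coordinates of norm at most $\varrho/10$ in the chart centered at $x'$. It lies in the next ball, so the procedure stays on the same path.

Every step except possibly the last contributes at least $h/(1.04\sigma)^2\ge1/(110\Lambda^2)$ to $\mathcal I$. If $\mathcal I$ is finite, the procedure thus reaches $t=1$ within $1+110\Lambda^2\mathcal I$ steps. At $t=1$ we have $\|S_1(x)\|\le\Lambda$, and $O(\log(2\Lambda/\varepsilon))$ iterations of $\Theta_1$ give $f\le\varepsilon$.
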